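\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[lm]{Definition}
\newtheorem{ex}[lm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mg}{\mathcal{M}_g^{\mathrm{trop}}}
\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\oC}{\overline{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}

\title[Tropical morphisms to trees and the lantern relation]{Catalan-many tropical morphisms to trees\\ via the lantern relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
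For even $g$, Vargas proved that the space of tropical morphisms of degree $g/2+1$ from genus-$g$ metric graphs to metric trees is a branched cover of the moduli space of metric graphs, that its degree is the Catalan number $C_{g/2}$, and that it is connected through codimension~1. We give a short, self-contained proof. The determinantal multiplicity of a morphism is read as a weighted count of branched covers of the sphere. The invariance of the count across every wall then follows from one identity, obtained by lifting the lantern relation among Dehn twists. This replaces both the classification of walls in the original proof and the degeneration formula in Robayo's proof of the count.
\end{abstract}

\maketitle

\section*{Introduction}

We count pencils on metric graphs. Throughout, $g=2g'\ge 2$ is even and $d=g'+1$. A general algebraic curve of genus $g$ carries
\[
C_{g'}=\frac{1}{g'+1}\binom{2g'}{g'}
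\]
pencils of degree $d$, a number that goes back to Castelnuovo, and Eisenbud and Harris~\cite{eh87} showed that these pencils form an irreducible family as the curve varies. In the tropical analogue the curve becomes a metric graph, and a pencil becomes a harmonic map from a tropical modification of the graph onto a metric tree. Building on \cite{cd18,dv21}, Vargas assembled the maps of degree $d$ that move in families of dimension $3g-3$ into a space $\Tg$ over the moduli space $\Mg$ of metric graphs. Our purpose is to give a short proof of his main result.

\begin{mainthm}[{\cite[Theorem~1]{var26}}]\label{thm}
The map $\Pi\colon\Tg\to\Mg$ that records the source of a morphism is surjective, and is a branched cover of generalized cone complexes of degree $C_{g'}$. The space $\Tg$ is connected through codimension~$1$.
\end{mainthm}

Above a general graph $\mH$ the local degrees are the determinantal multiplicities of \cite{var26}, recalled in Definition~\ref{de-mult}, so that
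\[
\sum_{\Phi\in\Pi^{-1}(\mH)}\mult\Phi=C_{g'}.
\]
We also obtain local degrees with the same sum in every special fibre. In particular, every metric graph of even genus $g$ has tree gonality at most $g/2+1$.

The difficulty is to show that the count does not jump at a wall, where an edge of the target tree shrinks to a point. The proof in \cite{dv21,var26} lists the possible walls, ten configurations inside a cell of $\Mg$ and eight between cells, and finds the adjacent morphisms for each. Our proof lists neither the walls nor the adjacent morphisms. It uses no result of \cite{dv21,var26}. Apart from elementary surface topology and the Riemann existence theorem, its only inputs are the lantern relation and the enumeration of Dyck paths.

\subsection*{Proof idea}
As in \cite{var26}, we compute one fibre and then deform.
\begin{enumerate}
\item \textbf{Local structure.} Linear independence of the columns of the edge-length matrix leaves only five kinds of non-dangling vertex.
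\item \textbf{Base count.} Above a caterpillar of loops the morphisms correspond to Dyck paths, and each has multiplicity~1.
\item \textbf{Multiplicities count covers.} Thicken the target tree to a sphere with $3g$ branch points. The product of denominators in the multiplicity of $\varphi$ is the number of marked covers of this sphere with dual graph $\varphi$.
\item \textbf{One identity for all walls.} At a wall the sphere contains a four-holed sphere, and the three ways to regrow the lost edge are the three curves of the lantern relation. A Dehn twist lifts to a $1/m$ fraction of a twist along each preimage circle of degree $m$, just as an edge of length $1$ lifts to edges of length $1/m$. Summing over covers turns the lantern relation into a linear relation among edge lengths, which gives the balancing condition.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec-graphs} fixes notation for metric graphs, and Section~\ref{sec-morphisms} determines the local structure of the morphisms. Section~\ref{sec-space} defines $\Tg$ and computes the base count. Section~\ref{sec-invariance} proves Theorem~\ref{thm} from the identity of step~(4), which is established in Section~\ref{sec-lantern}.

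\subsection*{Related work}
The definitions, the deformation strategy and the count on caterpillars are due to Draisma and Vargas~\cite{dv21} and Vargas~\cite{var26}. The facts in Sections~\ref{sec-morphisms} and~\ref{sec-space} are essentially theirs, and we supply short proofs. Weighting tropical covers by Hurwitz numbers goes back to \cite{bbm11,cmr16}, and Buchholz and Markwig~\cite{bm15} proved a wall-crossing statement for such weights using one-dimensional spaces of algebraic covers. The work closest to ours is that of Robayo~\cite{rob24,rob25}. He develops a theory of cycles on tropical moduli spaces, shows by Li's degeneration formula that the Hurwitz weights are balanced, deduces the Catalan count, and relates it to the work of Draisma and Vargas. We use the same weights, but balance them by a direct topological argument, one mapping class group orbit at a time.

The ingredients of that argument have precedents. Sums of reciprocal degrees govern the lifting of Dehn twists in Thurston's theory of branched covers (see \cite{kps16}), and Ramadas~\cite{ram24} identified the resulting linear maps with tropical Hurwitz correspondences. Summing a cocycle over an orbit is the classical transfer. Applying an abelian invariant to the lantern relation is the idea behind Vafa's theorem in conformal field theory~\cite{vaf88}. We have not seen these ideas used to prove tropical balancing.

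\section{Metric graphs and their moduli}\label{sec-graphs}

\subsection{Graphs}
Graphs are finite and connected, and may have loops and multiple edges. Isomorphisms act on half-edges, so reversing a loop is a non-trivial automorphism. Let $G$ have genus (first Betti number) $g$. Deleting leaves repeatedly produces the \emph{core} of $G$, and whatever is deleted is called \emph{dangling}. Suppressing the divalent vertices of the core gives a graph $H(G)$, whose edges we view as paths in $G$. It has at most $3g-3$ edges, with equality exactly when it is trivalent. Lengths on $G$ induce lengths on $H(G)$, and this metric graph is unchanged by \emph{tropical modification}, that is, by attaching or removing trees.

\subsection{The moduli space}
For a trivalent graph $H$ of genus $g$, put $C_H=\RR_{>0}^{E(H)}$, and let $\oC_H$ be the convex set of those $y\in\RR_{\ge0}^{E(H)}$ that give every cycle positive length. Contracting the edges of length zero turns $y$ into a metric graph $(H,y)$. The space $\Mg$ is the quotient of $\bigsqcup_H\oC_H$ by isometry of these graphs.

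A \emph{resolution} of a graph $H_0$ of minimum valency at least $3$ is obtained by replacing each vertex with a trivalent tree whose ends are the half-edges at that vertex. A $4$-valent vertex has three resolutions, which we regard as distinct even if the resulting graphs are isomorphic.

\begin{lm}[removing codimension 2]\label{lm-connected}
The space $\Mg$ is connected and locally connected. Let $Z\subset\Mg$ be a closed set whose preimage in each $\oC_H$ lies in finitely many linear subspaces of codimension $2$. If $U\subseteq\Mg$ is open and connected, then so is $U\setminus Z$.
\end{lm}

\begin{proof}
Each $\oC_H$ contains the rose with $g$ loops of length $1$, so $\Mg$ is connected. A point $(H_0,y_0)$ has a basis of open neighbourhoods $N$, each the union of the images of the convex sets $\{y\in\oC_H:\|y-y_0\|_\infty<\varepsilon\}$, where $H$ runs over the resolutions of $H_0$. Removing $Z$ leaves each of these sets connected and exhausts none of their facets. Any two trivalent trees with the same ends are related by moves that contract one edge and expand another: such moves can slide one end to any position, so this follows by induction on the number of ends. Hence $N\setminus Z$ is connected, and it is dense in $N$. It follows that the closures in $U$ of the components of $U\setminus Z$ are open, disjoint, and cover $U$. So there is only one component.
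\end{proof}

\section{Structure of tropical morphisms}\label{sec-morphisms}

In this section we recall the morphisms that index the cones of $\Tg$ and describe their vertices.

\subsection{Morphisms to trees}

\begin{de}[discrete tropical morphism]
Let $T$ be a tree. A \emph{discrete tropical morphism} is a graph map $\varphi\colon G\to T$ sending edges to edges, with a positive integer \emph{index} $m(x)$ for each vertex and edge $x$ of $G$, such that the following hold at every vertex $X$ of $G$.
\begin{enumerate}
\item[(a)] \emph{Harmonicity:} for each edge $t$ at $\varphi(X)$, the indices of the edges at $X$ above $t$ add up to $m(X)$.
\item[(b)] The number $r(X)=\val X-2-m(X)(\val\varphi(X)-2)$ is non-negative.
\end{enumerate}
\end{de}

By harmonicity, the indices in each fibre have the same sum $\deg\varphi$, and
\begin{equation}\label{eq-r}
r(X)=2(m(X)-1)-\sum_{e\ni X}(m(e)-1),\qquad \sum_X r(X)=2g(G)-2+2\deg\varphi .
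\end{equation}
The \emph{change} $\ch v$ of a vertex $v$ of $T$ is the sum of $r$ over its fibre.

Write $H(\varphi)=H(G)$. Lengths $\ell$ on $T$ give each edge $e$ of $G$ the length $\ell(\varphi(e))/m(e)$. The induced lengths on $H(\varphi)$ are $A_\varphi\ell$, where the \emph{edge-length matrix} $A_\varphi$ has columns
\[
\ba_t=\sum_{e}\frac{\be_{h(e)}}{m(e)}\qquad(t\in E(T)).
\]
Here $e$ runs over the core edges above $t$, $h(e)$ is the edge of $H(\varphi)$ containing $e$, and the $\be_h$ are the standard basis vectors.

We call $\varphi$ \emph{full-dimensional} if $G$ has genus $g$, $\deg\varphi=d$, $\ch v+\val v=3$ for all $v$, and $A_\varphi$ is injective. The total change is then $3g$. Attaching $\ch v$ legs at each $v$ makes $T$ a trivalent tree with $3g$ legs, so $T$ has $3g-3$ edges. Consequently $H(\varphi)$ is trivalent and $A_\varphi$ is invertible.

\begin{de}[multiplicity]\label{de-mult}
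For full-dimensional $\varphi$, let $D_\varphi$ be the product over the rows of $A_\varphi$ of their least common denominators, and let $l(T)$ be the number of leaves of $T$. Set
\[
\mult\varphi=\frac{D_\varphi\,|\det A_\varphi|}{2^{l(T)}}.
\]
\end{de}

\subsection{Local structure}
A \emph{branch} of $T$ at a vertex $v$ is the closure of a component of $T\setminus\{v\}$.

\begin{prop}[local structure]\label{prop-local}
Let $\varphi\colon G\to T$ be full-dimensional, with core $K$.
\begin{enumerate}
\item All dangling vertices and edges have index $1$, and $G$ is obtained from $K$ by attaching copies of branches of $T$. Harmonicity prescribes the number of copies, so $\varphi$ is determined by $\varphi|_K$ with its indices, and automorphisms of the latter over $T$ extend to $G$.
\item Dangling vertices have $r=0$, and each vertex $X$ of $K$ is of one of these kinds:
\[
\begin{array}{l|c|c|c|c}
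 & r(X) & \val\varphi(X) & \text{indices of core edges} & m(X)\\ \hline
\text{plain} & 0 & 2\text{ or }3 & k,\ k & k\\
\text{step} & 1 & 2 & k,\ k+1 & k+1\\
\text{fold} & 2 & 1 & 1,\ 1 & 2\\
\text{fork} & 1 & 2 & k_1,\ k_2,\ k_1+k_2 & k_1+k_2\\
\text{tripod} & 0 & 3 & k_1,\ k_2,\ k_3 & (k_1+k_2+k_3-1)/2
\end{array}
\]
The core edges at $X$ have distinct images, except for the two edges of a fold and the first two edges of a fork.
\item Each edge of $H(\varphi)$ contains at most one vertex that is a step or a fold.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a leaf, with edge $t$. Above $v$ we have $r(X)=\val X+m(X)-2$ and $m(X)\ge\val X$. As $\ba_t\neq0$, some $X$ above $v$ lies in $K$, and so has valency at least $2$. Since $\ch v=2$, this $X$ is a fold, and the other vertices above $v$ have $r=0$ and valency $1$. Thus $\ba_t=2\be_h$, where $h$ contains $X$.

Let $v$ be divalent, with edges $t,t'$. Above $v$ we have $r(X)=\val X-2$. So one vertex $X$ is trivalent, with edges of indices $k_1,k_2$ on one side and $k_1+k_2$ on the other. All other vertices above $v$ are divalent, and contribute equally to $\ba_t$ and $\ba_{t'}$. Since $\ba_t\ne\ba_{t'}$, the vertex $X$ lies in $K$.

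Trivalent vertices of $T$ have change $0$, so we have shown that $r=0$ outside $K$. Let $X$ be dangling, and let $e$ be its edge towards $K$. By induction from the leaves, the other edges at $X$ have index $1$. Then \eqref{eq-r} gives $0=2(m(X)-1)-(m(e)-1)\ge m(X)-1$, whence $m(X)=m(e)=1$. So $\varphi$ is a local isomorphism at each dangling vertex, which proves~(1).

The trivalent vertex above a divalent $v$ is now a fork if all its edges lie in $K$, and a step otherwise. Let $X\in K$ have $r(X)=0$. By \eqref{eq-r}, the indices of its core edges add up to $2m(X)$ if there are two of them, and to $2m(X)+1$ if there are three. Indices above a single edge add up to at most $m(X)$, so $X$ is plain or a tripod and its core edges have distinct images. This proves~(2).

A fold on $h$ gives $\ba_t=2\be_h$, and a step on $h$ gives $\ba_t-\ba_{t'}=\pm(\frac1k-\frac1{k+1})\be_h$. So if $X$ is a step or a fold on $h$, the support of $A_\varphi^{-1}\be_h$ is the set of edges at $\varphi(X)$. This set determines $\varphi(X)$, and $X$ is the only vertex of its fibre with $r>0$. This proves~(3).
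\end{proof}

\begin{cor}[denominators and loops]\label{cor-D}
For $\varphi$ as above, $\mult\varphi$ is a positive integer, and
\begin{equation}\label{eq-D}
D_\varphi=\prod_{e\in E(K)}m(e)\Big/\prod_{X\ \mathrm{plain}}m(X).
\end{equation}
Every loop of $H(\varphi)$ contains a fold, its two halves have index $1$ and the same image, and its base is a fork with indices $1,1,2$.
\end{cor}

\begin{proof}
If an edge $h$ of $H(\varphi)$ contains a fold, all its edges have index $1$ and its row is integral. Otherwise $\varphi$ does not backtrack along $h$, so it is injective on $h$. The non-zero entries of the row are then $1/k$, or $1/k$ and $1/(k+1)$ if $h$ contains a step. The least common denominators $1$, $k$ and $k(k+1)$ are exactly the contributions of $h$ to the right side of \eqref{eq-D}. After clearing denominators in each row, the $l(T)$ leaf columns are even, so $\mult\varphi$ is an integer.

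A closed walk in a tree backtracks, so a loop contains a fold. Its halves map to paths in $T$ with the same ends, hence to the same path. Thus two core edges of index $1$ at the base have the same image, and the base is a fork.
\end{proof}

\section{The space of tropical morphisms}\label{sec-space}

We now glue the full-dimensional morphisms into $\Tg$ and compute one fibre of $\Pi$.

\subsection{The space}
Let $\varphi\colon G\to T$ be full-dimensional and $H=H(\varphi)$. Put
\[
C_\varphi=A_\varphi\bigl(\RR_{>0}^{E(T)}\bigr),\qquad \oC_\varphi=A_\varphi\bigl(\RR_{\ge0}^{E(T)}\bigr)\cap\oC_H .
\]
A point $A_\varphi\ell\in\oC_\varphi$ defines a map of metric graphs $\Phi=(\varphi,\ell)$, a \emph{tropical morphism}, by contracting the edges of length zero in $T$ and in $G$. The space $\Tg$ is the quotient of $\bigsqcup_\varphi\oC_\varphi$, over the finitely many isomorphism classes of $\varphi$, that identifies morphisms differing by isometries of source and target. The inclusions $\oC_\varphi\subseteq\oC_H$ induce $\Pi\colon\Tg\to\Mg$. We say that $\Tg$ is \emph{connected through codimension~$1$} if any two cones are linked by a chain of cones in which consecutive members share a facet.

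No cycle of $G$ is contracted, so $r$ adds up under contraction. Each divalent vertex of the contracted tree therefore has positive change and can be recognized from $\Phi$. Hence $\Tg$, like $\Mg$, arises from finitely many identifications between whole faces: it is a generalized cone complex, with the faces that lose genus omitted. Both quotient maps are thus closed with finite fibres, and both spaces are Hausdorff. As $\oC_\varphi$ is closed in $\oC_H$, the map $\Pi$ is continuous and closed, with finite fibres.

\begin{de}[branched cover]\label{de-branched}
We call $\Pi$ a \emph{branched cover of degree $n$} if there are \emph{local degrees} $\mu\colon\Tg\to\ZZ_{>0}$ with the following property. For every connected open $U\subseteq\Mg$ and every open and closed $V\subseteq\Pi^{-1}(U)$, the sum of $\mu$ over $V\cap\Pi^{-1}(\mH)$ is the same for all $\mH\in U$; for $V=\Tg$ it equals $n$.
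\end{de}

A metric graph is \emph{general} if it is trivalent, has pairwise distinct edge lengths, and is not in the image of a proper face of any $\oC_\varphi$. General graphs form a dense open set, over which $\Pi$ is a local homeomorphism. For $\Phi=(\varphi,\ell)$ above a general graph we put $\mult\Phi=\mult\varphi$. We will verify Definition~\ref{de-branched} with $\mu(\Phi)=\mult\Phi$ at these points, which includes the count of \cite{var26}.

\subsection{Symmetries}

\begin{lm}[isometries extend]\label{lm-symmetry}
If $\Phi$ lies above a general graph $\mH$, then every isometry of $\mH$ is induced by an automorphism of $\Phi$.
\end{lm}

\begin{proof}
An isometry maps each edge to itself. If it fixes every vertex, it is a product of loop reversals, and these extend by Corollary~\ref{cor-D} and Proposition~\ref{prop-local}(1). If it moves a vertex, then two vertices have the same edges, so $\mH$ is a theta graph and $d=2$. There is then only one non-trivial isometry. Exchanging the two sheets of $\Phi$ induces it, because this swaps the two edges at a fold.
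\end{proof}

\subsection{Caterpillars of loops}
Let $B$ be the tree formed by a path with edges $h_1,\dots,h_{g-1}$ and one pendant edge at each interior vertex of the path. Adding a loop at each of the $g$ leaves of $B$ gives the \emph{caterpillar of loops}.

\begin{prop}[base count]\label{prop-base}
The fibre of $\Pi$ above a general caterpillar of loops has $C_{g'}$ points, each of multiplicity $1$. Their cones are linked to each other through facets.
\end{prop}

\begin{proof}
Let $(\varphi,\ell)$ be in the fibre. By Corollary~\ref{cor-D}, each loop supplies a fold and a fork, and together these use up the total change $3g$. Hence $T$ has $g$ leaves, $g$ divalent vertices and $g-2$ trivalent vertices, and all other core vertices are plain or tripods. So $\varphi$ is locally injective on the tree $B$, hence injective on it. The $2g-2$ vertices of $B$ then cover all non-leaf vertices of $T$. Thus $T$ is $B$ with one edge added at each leaf, and each loop is folded onto the corresponding new edge.

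By Proposition~\ref{prop-local}(1), $\varphi$ is now determined by the indices on $B$. Each edge of $B$ that meets a loop has index $2$. Let $s_i$ be the index of $h_i$. At the tripod $X$ between $h_{i-1}$ and $h_i$ we have $s_{i-1}+s_i=2m(X)-1$ and $s_{i-1},s_i\le m(X)$. Therefore
\begin{equation}\label{eq-dyck}
s_1=s_{g-1}=2,\qquad s_i\ge1,\qquad |s_i-s_{i-1}|=1 .
\end{equation}

Conversely, given such a sequence, assign the index $\max(s_{i-1},s_i)\ge2$ to each tripod and attach the branches that harmonicity requires. The result satisfies $\ch v+\val v=3$ for all $v$, and has degree $d$ by \eqref{eq-r}. Its matrix is diagonal, with entry $2$ for each loop and $1/k$ for each edge of $B$ of index $k$. So it is full-dimensional, its cone is the whole orthant, and its multiplicity is $1$. Different sequences give different points, since isometries of a general graph preserve each edge. Finally, \eqref{eq-dyck} says that $0,s_1-1,\dots,s_{g-1}-1,0$ are the heights of a Dyck path of length $g$, and there are $C_{g'}$ such paths~\cite[Theorem~1.5.1]{sta15}.

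Unless the sequence is $2,1,2,\dots,1,2$, it contains consecutive terms $s,s+1,s$ with $s\ge2$. Replace the middle term, say $s_i$, by $s-1$. In both morphisms, contracting the image of $h_i$ creates a vertex with $r=0$ and core edges of indices $s,s,2,2$, hence of index $s+1$. The two contractions thus agree on the core, and their dangling trees are copies of branches, so they are isomorphic. The two cones therefore share a facet. Repeating this links every cone to that of $2,1,2,\dots,1,2$.
\end{proof}

\section{Invariance of the count}\label{sec-invariance}

We express multiplicities through covers of the sphere, deduce the balancing condition from one identity, and prove Theorem~\ref{thm}.

\subsection{Covers of the sphere}
A \emph{labelled tree} is a tree $T$ with $3g$ numbered legs in which every vertex meets at least three edges or legs. It has no non-trivial automorphisms. For each labelled tree, fix an oriented sphere $S_T$ with $3g$ numbered points and disjoint circles $\gamma_t$, $t\in E(T)$, dual to $T$. The circles cut $S_T$ into pieces $S_v$, and $S_v$ contains the points numbered by the legs at $v$. These data are unique up to homeomorphism.

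Let $f\colon\Sigma\to S_T$ be a connected branched cover of degree $d$, with one simple ramification point above each numbered point and no other ramification. Then $\Sigma$ has genus $g$. Form the dual graph $G_f$, with a vertex $X$ for each component $\Sigma_X$ above a piece and an edge for each component above a circle. Let the indices be the degrees of $f$ on these components. We call $f$ a \emph{cover} if $G_f$ has genus $g$, or equivalently if every $\Sigma_X$ is planar. The Riemann--Hurwitz formula then says that $\Sigma_X$ contains $r(X)$ ramification points. So $\varphi_f\colon G_f\to T$ is a discrete tropical morphism, and $\ch v$ is the number of legs at $v$.

An \emph{$H$-marked cover} $q$ consists of a labelled tree $T$, a cover $f$ of $S_T$, and an isomorphism $H\to H(\varphi_f)$. We identify marked covers that differ by a homeomorphism over $S_T$ respecting the markings, so there are finitely many. The marking turns $A_{\varphi_f}$ into a matrix $A_q$ with rows indexed by $E(H)$. If $\varphi_f$ is full-dimensional, we say that $q$ is, and we obtain cones $C_q\subseteq\oC_q\subseteq\oC_H$ and a point $\Phi_q(y)\in\Tg$ for each $y\in\oC_q$.

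\subsection{Multiplicities count covers}

\begin{prop}[multiplicity as a count]\label{prop-count}
Let $\Phi=(\varphi,\ell)$ lie above a general graph $(H,y)$. Summing over the full-dimensional $H$-marked covers $q$ with $\Phi_q(y)=\Phi$, we have
\[
\sum_q|\det A_q|=(3g)!\,\mult\Phi .
\]
\end{prop}

\begin{proof}
Write $\varphi\colon G\to T$, with core $K$, and identify $H$ with $H(\varphi)$ isometrically. By Lemma~\ref{lm-symmetry}, the marking of each $q$ in the sum is induced by an isomorphism $\varphi\to\varphi_f$. The marking determines this isomorphism on $K$, and hence on $T=\varphi(K)$. So $q$ amounts to two choices. The first is a numbering of the legs of $T$. Each leaf carries two legs and every other vertex at most one, so there are $(3g)!/2^{l(T)}$ numberings. The second is a cover $f$ of $S_T$ with an embedding $K\to G_f$ that extends to an isomorphism $\varphi\to\varphi_f$ over $T$. We must show that there are $D_\varphi$ such covers.

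\emph{The pieces.} Let $X\in K$ lie above $v$, and label the boundary circles of $\Sigma_X$ that correspond to core edges. The other boundary circles have degree $1$. Capping all boundary circles turns $\Sigma_X\to S_v$ into a rational function branched over at most three given points. We claim that it exists and is unique up to labelled isomorphism, and that its automorphism group has order $m(X)$ if $X$ is plain and is trivial otherwise.

For a plain vertex the function is $z^{m(X)}$, with $0$ and $\infty$ labelled. For a fold it is $z^2$, with $1$ and $-1$ labelled. For a fork, or a step (where $k_2=1$), it is $cz^{k_1}(1-z)^{k_2}$. Here the labels fix $0,1,\infty$, and the remaining critical value fixes $c$. The claim is clear in these cases.

For a tripod (compare \cite[Lemma~2.1]{lo08}), let $k_1,k_2,k_3$ occur above $0,1,\infty$. The function is encoded by the preimage of $[0,1]$, a connected bipartite plane graph with $m(X)$ edges. It has two labelled vertices, of valencies $k_1$ and $k_2$, and its other vertices are leaves. It has one labelled face, and its other faces have two sides. Every edge meets a labelled vertex, so these two vertices are joined by $k_1+k_2-m(X)\ge1$ parallel edges, and the other edges are pendant. A face containing a pendant edge has more than two sides, so all pendant edges lie in the labelled face. Exactly one plane graph fits this description. Its labelled face has the required $2k_3$ sides, and it has no non-trivial automorphisms. This proves the claim.

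\emph{The gluing.} Along each core edge $e$, the two boundary circles can be glued over $\gamma_{\varphi(e)}$ in $m(e)$ ways. By Proposition~\ref{prop-local}(1), every unlabelled circle must be closed off by a copy of a disc in $S_T$, and this can be done in exactly one way. Each choice gives a cover of the required kind. Two choices give the same marked cover exactly when they differ by automorphisms of the pieces. The product of these automorphism groups acts freely: an element fixing a choice is a deck transformation of a connected cover that is trivial on the piece of a vertex of $H$. So the number of covers is the right side of \eqref{eq-D}, which is $D_\varphi$.
\end{proof}

\subsection{The balancing condition}\label{subsec-balancing}
Let $T_0$ be a labelled tree in which one vertex $w$ meets four edges or legs and all others meet three. Remove from $S_w$ a small open disc around each numbered point. This leaves a sphere $P$ with four boundary circles $\beta_1,\dots,\beta_4$. Let $\Gamma$ be the group of homeomorphisms of $P$ that fix $\partial P$ pointwise, and write $\tau_\delta$ for the Dehn twist about a curve $\delta$. The \emph{lantern relation} \cite[Proposition~5.1]{fm12} states that there are simple closed curves $\delta_1,\delta_2,\delta_3$ in $P$, one for each way of separating the $\beta_j$ into two pairs, such that
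\begin{equation}\label{eq-lantern}
\tau_{\delta_1}\tau_{\delta_2}\tau_{\delta_3}=\tau_{\beta_1}\tau_{\beta_2}\tau_{\beta_3}\tau_{\beta_4}
\end{equation}
up to isotopy fixing $\partial P$. Adding $\delta_i$ to the circles of $S_{T_0}$ gives the sphere of a labelled tree $T_i$, and we identify it with $S_{T_i}$. The trees $T_1,T_2,T_3$ are the three trivalent labelled trees that contract to $T_0$.

Extend each $\psi\in\Gamma$ to $S_{T_0}$ by the identity. For any graph $H_0$, the group $\Gamma$ acts on the $H_0$-marked covers of $S_{T_0}$ by $f\mapsto\psi\circ f$, which changes neither $G_f$ nor the marking. Fix an orbit $F$. Its members have isomorphic morphisms $\varphi_0$ and the same matrix $A_0$, and the markings identify their cores.

Each pair $(f,i)\in F\times\{1,2,3\}$ gives a morphism $\varphi_{f,i}$ to $T_i$, not necessarily full-dimensional. It replaces each vertex $X$ above $w$ by a graph, which is a tree because $\Sigma_X$ is planar. For distinct core edges $a,b$ at $X$ and a simple closed curve $\delta$ in the interior of $P$, put
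\[
\lambda_f(\delta;a,b)=\sum_e\frac1{m(e)},
\]
where $e$ runs over the components of $f^{-1}(\delta)$ in $\Sigma_X$ that separate the circles $a$ and $b$, and $m(e)$ is the degree of $e$ over $\delta$. Thus $\lambda_f(\delta_i;a,b)$ is the distance from $a$ to $b$ in the tree replacing $X$, when the new edge of $T_i$ has length $1$. The following identity is proved in Section~\ref{sec-lantern}.

\begin{lm}[lantern identity]\label{lm-lantern}
For distinct core edges $a,b$ at a vertex above $w$,
\[
\sum_{f\in F}\sum_{i=1}^3\lambda_f(\delta_i;a,b)=|F|\left(\frac1{m(a)}+\frac1{m(b)}\right).
\]
\end{lm}

\begin{ex}
Let $w$ meet three edges and one leg, and let $a,b$ be the only core edges at $X$, with $m(a)=k$ and $m(b)=m(X)=k+1$. The leg can move onto the edge below $a$, the edge below $b$, or the third edge. The resulting distances are $1/(k+1)$, $1/k$ and $0$. The third morphism has a dangling vertex with $r=1$, so it is not full-dimensional. Keeping such terms in the sum is what makes the identity uniform, and they drop out once we take determinants.
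\end{ex}

Let $A_{f,i}$ be the edge-length matrix of $\varphi_{f,i}$, with the column $\bc_{f,i}$ of the new edge placed last.

\begin{prop}[balancing condition]\label{prop-balancing}
\leavevmode
\begin{enumerate}
\item If $H_0$ is trivalent, then $\sum_{f,i}\det A_{f,i}=0$.
\item Suppose that one vertex of $H_0$ is $4$-valent and the others are trivalent. Then the sum of $|\det A_{f,i}|$ over the pairs with $H(\varphi_{f,i})=H$ is the same for the three resolutions $H$ of $H_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Abbreviate $\lambda_f(\delta_i;a,b)$ to $\lambda(a,b)$. In the tree replacing a core vertex $X$, the part that lies in the core is the subtree spanned by the core edges at $X$.

(1) Here $A_{f,i}=(A_0\mid\bc_{f,i})$. A vertex $X$ above $w$ with two core edges $a,b$ contributes $\lambda(a,b)\be_{h(a)}$ to $\bc_{f,i}$, and $h(a)=h(b)$. A vertex with three core edges $a,b,c$ contributes
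\[
\tfrac12\bigl(\lambda(a,b)+\lambda(a,c)-\lambda(b,c)\bigr)\be_{h(a)}
\]
and two similar terms. In both cases Lemma~\ref{lm-lantern} shows that the contributions of $X$ over all $(f,i)$ add up to $|F|\sum_a\be_{h(a)}/m(a)$, where $a$ runs over the core edges at $X$. Summing over $X$ gives
\[
\sum_{f,i}\bc_{f,i}=|F|\sum_{t\ni w}\ba_t .
\]
The right side is a combination of columns of $A_0$, so the determinants add up to zero.

(2) The sums are empty unless the $4$-valent vertex lies above $w$. Its four core edges then span a subtree with a central segment of length $x_{f,i}\ge0$. The graph $H(\varphi_{f,i})$ is trivalent exactly when $x_{f,i}>0$, and it is then the resolution given by the two pairs that this segment separates. The row of the segment is $(0,\dots,0,x_{f,i})$, so $|\det A_{f,i}|=x_{f,i}|\det A_0|$. Let $H$ be the resolution with pairs $\{a,b\}$ and $\{a',b'\}$. Then
\[
\lambda(a,b)+\lambda(a',b')=
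\begin{cases}
L_{f,i}-2x_{f,i}&\text{if }H(\varphi_{f,i})=H,\\
L_{f,i}&\text{otherwise,}
\end{cases}
\]
where $L_{f,i}$, the length of the subtree plus $x_{f,i}$, does not depend on $H$. By Lemma~\ref{lm-lantern}, the sum of the left side over all $(f,i)$ does not depend on $H$ either. Hence neither does the sum of $x_{f,i}$ over the pairs with $H(\varphi_{f,i})=H$.
\end{proof}

\subsection{Crossing a wall}
Let $Z\subset\Mg$ consist of the graphs with at most $3g-5$ edges and the images of all faces of codimension at least $2$ of the cones $\oC_\varphi$. It satisfies the hypothesis of Lemma~\ref{lm-connected} and contains no general graph. For $V\subseteq\Tg$ and general $\mH$, let $N_V(\mH)$ be the sum of $\mult\Phi$ over $\Phi\in V\cap\Pi^{-1}(\mH)$.

\begin{prop}[wall crossing]\label{prop-wall}
Let $U\subseteq\Mg\setminus Z$ be open and connected, and let $V$ be open and closed in $\Pi^{-1}(U)$. Then $N_V$ is constant on the general graphs in $U$.
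\end{prop}

\begin{proof}
General graphs are dense, so it suffices to prove this near each point $(H_0,y_0)\in U$. The graph $H_0$ is trivalent, except possibly for one $4$-valent vertex. The nearby general graphs are of the form $(H,y)$, where $H$ is a resolution of $H_0$ and $y$ is close to $y_0\in\oC_H$. By Proposition~\ref{prop-count},
\[
(3g)!\,N_V(H,y)=\sum_q|\det A_q|,
\]
summed over the full-dimensional $H$-marked covers with $y\in C_q$ and $\Phi_q(y)\in V$. There are finitely many marked covers. So for $y$ close enough to $y_0$, all these $q$ have $y_0\in\oC_q$, and the condition $\Phi_q(y)\in V$ is equivalent to $\Phi_q(y_0)\in V$.

If $y_0\in C_q$, then $H=H_0$ and the contribution of $q$ is the same for all nearby $y$. Otherwise exactly one edge of the target has length zero at $y_0$, because we are outside $Z$. Forgetting its circle gives an $H_0$-marked cover of a sphere $S_{T_0}$ as in Subsection~\ref{subsec-balancing}. Group these $q$, for all resolutions $H$ together, according to $T_0$ and the $\Gamma$-orbit $F$ of that cover. The point $\Phi_q(y_0)$ depends only on $F$. The marking by $H_0$ determines the resolution $H$ and the marking by $H$, so the members of the group of $F$ correspond bijectively to the pairs $(f,i)$ with $\varphi_{f,i}$ full-dimensional.

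Suppose that $H_0$ is trivalent. Near $y_0$, each cone of the group is one of the two half-spaces bounded by the image of $A_0$, and the sign of $\det A_{f,i}$ tells which. The remaining pairs $(f,i)$ have determinant zero. By Proposition~\ref{prop-balancing}(1), the group contributes equally to the two sides.

Suppose that $H_0$ has a $4$-valent vertex. Then each cone of the group contains all points of its $C_H$ near $y_0$. By Proposition~\ref{prop-balancing}(2), the group contributes equally to the three resolutions.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $U\subseteq\Mg$ be open and connected, and let $V$ be open and closed in $\Pi^{-1}(U)$. By Lemma~\ref{lm-connected} and Proposition~\ref{prop-wall}, applied to $U\setminus Z$, the count $N_V$ is constant on the general graphs in $U$. For $V=\Tg$ this constant is $C_{g'}$, by Proposition~\ref{prop-base}.

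Now let $\mH$ be any metric graph, with fibre $\{\Phi_1,\dots,\Phi_n\}$. As $\Tg$ is Hausdorff and $\Pi$ is closed, the preimage of a small connected neighbourhood of $\mH$ is a disjoint union of open sets $V_j\ni\Phi_j$. Define $\mu(\Phi_j)$ to be the constant $N_{V_j}$. Any two such decompositions agree above a smaller neighbourhood, so $\mu$ is well defined. It is a positive integer, since $V_j$ meets the interior of a cone, and it equals $\mult\Phi_j$ if $\mH$ is general. For $U\ni\mH$ and $V$ as above, evaluating $N_V$ at a general graph close to $\mH$ shows that the sum of $\mu$ over $V\cap\Pi^{-1}(\mH)$ is $N_V$. Hence $\Pi$ is a branched cover of degree $C_{g'}$. In particular no fibre is empty.

Finally, divide the cones $\oC_\varphi$ into classes, two cones being in the same class if they are linked through facets. Cones of different classes meet only above $Z$. So the part $V$ of one class that lies above $\Mg\setminus Z$ is open and closed in $\Pi^{-1}(\Mg\setminus Z)$. By Lemma~\ref{lm-connected} and Proposition~\ref{prop-wall}, $N_V$ is constant, and it is not zero. Thus every class contains a point above a given general caterpillar of loops. By Proposition~\ref{prop-base} all these points lie in one class, so there is only one.
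\end{proof}

\section{Lifting the lantern relation}\label{sec-lantern}

It remains to prove Lemma~\ref{lm-lantern}. We construct a homomorphism $\Gamma\to\RR$ whose values on Dehn twists are the sums $\sum_f\lambda_f$, and apply it to \eqref{eq-lantern}.

Let $R=(\RR/\ZZ)\times[0,1]$, and consider the orientation-preserving homeomorphisms of $R$ that act by a rotation on each boundary circle. A lift of such a map to $\RR\times[0,1]$ translates both boundary lines. Call the difference of the two translations its \emph{twist}. The twist is additive under composition and invariant under isotopies fixing the boundary. A Dehn twist about a contractible curve has twist $0$. We fix the sign so that a Dehn twist about a curve separating the two boundary circles has twist $1$.

\begin{proof}[Proof of Lemma~\ref{lm-lantern}]
Let $X$ be the vertex in question. Parametrize the boundary circles of $S_w$, and choose a representative $f\colon\Sigma^f\to S_{T_0}$ of each member of $F$. Cap off all boundary circles of the planar surface $\Sigma^f_X$ except $a$ and $b$. Identify the resulting oriented annulus with $R$, so that $a$ is the bottom circle, $b$ is the top circle, and $f$ has constant speed on both.

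Let $\psi\in\Gamma$ and $f\in F$, and let $\psi f\in F$ be the representative of $\psi\circ f$. There is a homeomorphism $\tilde\psi\colon\Sigma^f\to\Sigma^{\psi f}$ that respects the markings and satisfies $(\psi f)\circ\tilde\psi=\psi\circ f$. It maps $\Sigma^f_X$ to $\Sigma^{\psi f}_X$, preserving $a$ and $b$, and it extends over the caps uniquely up to isotopy. The resulting homeomorphism of $R$ rotates both boundary circles, because $\psi$ fixes $\partial S_w$ pointwise. Let $c(\psi,f)$ be its twist. Two choices of $\tilde\psi$ differ by a deck transformation, which has finite order and hence twist $0$. So $c(\psi,f)$ is well defined, and composing lifts gives
\[
c(\psi'\psi,f)=c(\psi',\psi f)+c(\psi,f).
\]
Since $\psi$ permutes $F$, the function
\[
c(\psi)=\sum_{f\in F}c(\psi,f)
\]
is a homomorphism $\Gamma\to\RR$. Isotopies lift to covers, so $c(\psi)$ depends only on the isotopy class of $\psi$ relative to $\partial P$.

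Let $\delta$ be a simple closed curve in the interior of $P$, and put $n=d!$. The power $\tau_\delta^n$ lifts to the homeomorphism of $\Sigma^f$ that is $\tau_e^{n/m(e)}$ near each component $e$ of $f^{-1}(\delta)$ and the identity elsewhere. So $\tau_\delta^n$ fixes $f$ in $F$. A component $e\subset\Sigma^f_X$ is contractible in $R$ unless it separates $a$ from $b$. Hence $c(\tau_\delta^n,f)=n\lambda_f(\delta;a,b)$. Summing over $f$ and dividing by $n$, we get
\[
c(\tau_\delta)=\sum_{f\in F}\lambda_f(\delta;a,b).
\]

Now apply $c$ to \eqref{eq-lantern}. The left side gives the double sum in the lemma. For the right side, note that each circle of $\Sigma^f_X$ above some $\beta_j$ is a boundary circle of $\Sigma^f_X$ or bounds a disc in it. When the $\beta_j$ are pushed into the interior of $P$, exactly two of these circles separate $a$ from $b$, namely the copies of $a$ and of $b$. So the right side gives $|F|(1/m(a)+1/m(b))$.
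\end{proof}

\end{document}
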